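\documentclass{amsart}
\usepackage{amssymb}
\usepackage[centering,margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DF}{\mathcal{D}_F}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\title{A Schubert basis for nonsingular elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: Schubert calculus, elliptic cohomology, Kazhdan-Lusztig basis, minimal model, small resolution. \\ MSC: 14M15, 14E30, 55N22, 55N34, 20C08}

\begin{document}

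\begin{abstract}
We define Schubert classes, independent of a reduced word, in the equivariant cohomology of a flag variety attached to a nonsingular elliptic curve with a point of infinite order. They agree with the classes of smooth Schubert varieties and of all small resolutions. They also give a deformation of the basis constructed by Lenart and Zainoulline for the nodal cubic. In simply-laced types we prove that they satisfy a Kazhdan-Lusztig recursion. We show that no formal group law outside Krichever's elliptic family admits such a recursion in type $A_3$, and that in types $C_n$ ($n\ge3$) and $F_4$ the curve must be singular. Finally, we prove that only the Chern numbers given by the $\chi_y$-genus extend to singular varieties invariantly under all small maps.
\end{abstract}

\maketitle

\section{Introduction}

Schubert calculus in a general oriented cohomology theory faces a problem that does not arise in singular cohomology or $K$-theory: a singular Schubert variety $X(w)\subset G/B$ has no fundamental class. One can push forward from a Bott-Samelson resolution. By a theorem of Bressler and Evens \cite{BE}, however, the result depends on the reduced word unless the formal group law is additive or multiplicative.

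Lenart and Zainoulline \cite{LZ} removed this dependence for the hyperbolic formal group law, which comes from a singular cubic curve. For this law the push-pull operators generate a Hecke algebra, and its Kazhdan-Lusztig basis yields the KL-Schubert classes. These agree with the classes of smooth Schubert varieties and of Zelevinsky's small resolutions \cite{LSZZ}; see also \cite{LZZ,LZeZ}. The Hecke relations fail for a nonsingular elliptic curve. In that case Rim\'anyi and Weber \cite{RW}, and Kumar, Rim\'anyi and Weber \cite{KRW}, defined classes which are independent of a reduced word. These depend on an extra dynamical parameter, and in general they differ from the fundamental class even when $X(w)$ is smooth. Ganter and Ram \cite{GR} suggested correcting the Bott-Samelson classes by the discrepancy factors of Borisov and Libgober \cite{BL1}. These factors are defined only if the canonical divisor is $\Q$-Cartier, which often fails for Schubert varieties.

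In this paper we construct a Schubert basis for nonsingular elliptic curves, using minimal models in place of intersection cohomology. The definition combines the Borisov-Libgober class with Totaro's idea \cite{To} of passing to the relative canonical model, which exists by \cite{BCHM}. Its first properties follow quickly from these works. A triangular change of basis with constant coefficients then gives a deformation of the KL-Schubert basis.

Our main result is that, in simply-laced types, the Kazhdan-Lusztig recursion survives the loss of the Hecke algebra. The reason is geometric: if convolution with a minimal parabolic subgroup contracts no divisor, then it takes the canonical model of one Schubert variety to a minimal model of the next.

We also prove that there are limits to such a theory. In type $A_3$ the recursion forces the formal group law into Krichever's elliptic family, which is a form of Totaro's theorem on flops. In type $C_3$ it forces the curve to be singular. Lastly, Goresky and MacPherson \cite{GM} asked which Chern numbers extend to singular varieties compatibly with small resolutions, and the answer is the elliptic genus \cite{To,BL1,Wg}. We solve the same problem for all maps that preserve intersection cohomology, and find only the genus of the hyperbolic law. This explains why constructions based on intersection cohomology stop at the singular cubic.

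\section{Background}

\subsection{Oriented cohomology and the twisted group algebra}
Let $G$ be a simply connected complex semisimple group, with Borel subgroup $B$, maximal torus $T$, root system $\Phi$ and Weyl group $W$. The simple roots, simple reflections and minimal parabolic subgroups are $\alpha_i$, $s_i$ and $P_i$. We identify $W$ with $(G/B)^T$, put $X(w):=\overline{BwB/B}$, and write $z\lessdot w$ for a cover in the Bruhat order.

Let $F$ be a formal group law over $\C$ with exponential $f(x)=x+\cdots$, and put $\phi:=1/f$. We realize the corresponding theory $E_T^*$ as completed equivariant cohomology with complex coefficients. The first Chern class becomes $f(c_1(\cdot))$, and the pushforward along a proper map $\pi:Z\to Z'$ of smooth varieties becomes
\[\pi_!(\xi)=\td(Z')^{-1}\,\pi_*(\td(Z)\,\xi)\,.\]
Here $\td(Z)=\prod x\phi(x)$, the product being over the equivariant Chern roots of $TZ$. Let $S:=E_T^*(\mathrm{pt})$, and let $Q$ be its localization at the roots. Let $Q_W=\bigoplus_v Q\delta_v$ be the twisted group algebra, in which $\delta_v\, p=v(p)\,\delta_v$ for $p\in Q$. The formal affine Demazure algebra $\DF\subset Q_W$ is generated by $S$ and the push-pull elements
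\[Y_i:=\phi(-\alpha_i)+\phi(\alpha_i)\,\delta_{s_i}\,.\]
Write $m_v(\Gamma)$ for the coefficient of $\delta_v$ in $\Gamma\in Q_W$. Then
\begin{equation}\label{mult}
\begin{aligned}
m_v(Y_i\Gamma)&=\phi(-\alpha_i)\,m_v(\Gamma)+\phi(\alpha_i)\,s_i\bigl(m_{s_iv}(\Gamma)\bigr)\,,\\
m_v(\Gamma Y_i)&=\phi(-v\alpha_i)\bigl(m_v(\Gamma)+m_{vs_i}(\Gamma)\bigr)\,.
\end{aligned}
\end{equation}

We identify the $S$-modules $E_T^*(G/B)$ and $\DF$ by $\xi\mapsto\sum_v\xi|_v\prod_{\alpha>0}\phi(-v\alpha)\,\delta_v$, see \cite{CZZ}. Suppose that $\pi:Z\to G/B$ is equivariant, and that $Z$ is smooth and projective with finitely many fixed points over $v$. The localization formula then reads
\begin{equation}\label{loc}
m_v(\pi_!\,\xi)=\sum_{p\in Z^T,\ \pi(p)=v}\xi|_p\prod_{\chi\in T_pZ}\phi(\chi)\,,
\end{equation}
where $\chi$ runs over the tangent weights.

For a reduced word $I_w=(i_1,\ldots,i_l)$, let $Z_{I_w}\to X(w)$ be the Bott-Samelson resolution. Its class is $Y_{I_w}:=Y_{i_1}\cdots Y_{i_l}$. Choosing one word for each $w$ gives an $S$-basis of $\DF$. This basis is triangular: $m_v(Y_{I_w})=0$ unless $v\le w$, and $m_w(Y_{I_w})\neq 0$.

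Let $\gamma_w$ be the Kazhdan-Lusztig basis of the Hecke algebra \cite{KL}. For $s_iw>w$ we have
\begin{equation}\label{klrec}
\gamma_{s_i}\gamma_w=\gamma_{s_iw}+\sum_{z<w,\ s_iz<z}\mu(z,w)\,\gamma_z\,,
\end{equation}
and similarly on the right. Recall that $\mu(z,w)=1$ when $z\lessdot w$.

\subsection{Elliptic formal group laws}\label{laws}
Let $q=e^{2\pi i\tau}$ with $0<|q|<1$, let $L:=2\pi i(\Z+\Z\tau)$, and put
\[\theta(x):=(e^{x/2}-e^{-x/2})\prod_{n\ge1}\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2}\,.\]
Fix $h\in\C\setminus L$ and $k\in\C$. For $a\in\Q$ with $ah\notin L$, let
\begin{equation}\label{phia}
\phi_a(x):=\frac{\theta(x+ah)}{\theta(x)\,\theta(ah)}\,e^{akx}\,.
\end{equation}
The {\em elliptic law} with parameters $(q,h,k)$ is the one with $\phi=\phi_1$. It is the formal group of the nonsingular curve $\C/L$ in Krichever's coordinate \cite{Kr,Ho}. We say that $h$ has infinite order if its image in $\C/L$ does.

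For any law, write $\log(x\phi(x))=\sum_{n\ge 1}b_nx^n$. For an elliptic law, $b_1$ can be varied freely by changing $k$, and in Weierstrass notation
\[b_2=-\tfrac12\wp(h)\,,\qquad b_3=-\tfrac16\wp'(h)\,,\qquad b_4=\tfrac1{40}g_2-\tfrac14\wp(h)^2\,.\]
The remaining $b_n$ are universal polynomials in $b_2,b_3,b_4$. Evaluating these polynomials at an arbitrary point $(b_1,\ldots,b_4)\in\C^4$ defines a {\em Krichever law}. Up to a rescaling $\phi(x)\mapsto c\,\phi(cx)$, the elliptic laws are the Krichever laws whose Weierstrass cubic is nonsingular.

In the limit $q=k=0$ we have, with $t:=e^{h/2}$,
\begin{equation}\label{nodal}
\phi_a(x)=\tfrac12\coth\tfrac x2+\tfrac12\coth\tfrac{ah}2\,,\qquad \phi(x)=\frac{1-t^{-2}e^{-x}}{(1-t^{-2})(1-e^{-x})}\,.
\end{equation}
Up to rescaling, this is the hyperbolic law of \cite{LZ}. The elements $T_i:=(1-t^{-2})Y_i-1$ are then the standard generators of the Hecke algebra with parameter $t^{-2}$. The KL-Schubert classes are
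\[\Gamma^{KL}_w=(1-t^{-2})^{-\ell(w)}\sum_{v\le w}P_{v,w}(t^{-2})\,T_v\,,\]
where $P_{v,w}$ are the Kazhdan-Lusztig polynomials.

\subsection{Minimal models}\label{mmp}
Our reference is \cite{KM}. Let $M$ be a normal variety with $K_M$ $\Q$-Cartier, and let $\rho:Z\to M$ be a resolution. The {\em log discrepancies} $A_M(D)$ of the prime divisors $D\subset Z$ are defined by
\[K_Z=\rho^*K_M+\sum_D(A_M(D)-1)D\,.\]
The variety $M$ is {\em canonical} (resp.\ {\em terminal}) if $A_M(D)\ge1$ (resp.\ $>1$) for all exceptional divisors. If $M$ is smooth, then $A_M(D)\ge 2$ for all exceptional divisors.

By a {\em minimal model} of a normal quasi-projective variety $X$ we mean a projective birational morphism $M\to X$ such that $M$ is canonical and $K_M$ is nef over $X$. By the negativity lemma \cite[Lemma~3.39]{KM}, the canonical divisors of two minimal models have the same pullback to a common resolution.

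For any resolution $\pi:Z\to X$, the algebra $\bigoplus_m\pi_*\omega_Z^{\otimes m}$ is finitely generated \cite[Thm.~1.2]{BCHM}, and it does not depend on $Z$. Its relative $\operatorname{Proj}$ is the {\em canonical model} of $X$. This is a minimal model whose canonical divisor is ample over $X$. It is an isomorphism over the smooth locus, and group actions on $X$ lift to it.

A projective resolution $M\to X(w)$ is {\em small} if, for each $r\ge1$, the locus over which the fibers have dimension $r$ has codimension greater than $2r$. A small resolution is a minimal model \cite[\S8]{To}. It is also $B$-equivariant. Indeed, it equals $\operatorname{Proj}\bigoplus_m\mathcal O_{X(w)}(mD)$ for some Weil divisor $D$, and we may take $D$ to be a combination of Schubert divisors.

\subsection{The change of variables formula}
Let $F$ be elliptic, with $h$ of infinite order. Let $Z$ be a smooth quasi-projective $T$-variety, and let $\Delta=\sum(1-a_j)D_j$ be a $T$-stable simple normal crossing divisor with $a_j\in\Q_{>0}$. Put
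\[\mathcal E(\Delta):=\prod_j\frac{\phi_{a_j}(D_j)}{\phi(D_j)}\ \in E_T^*(Z)\,,\]
where $D_j$ also denotes its class in equivariant cohomology. The following theorem is due to Borisov and Libgober \cite[\S3]{BL2}; for the equivariant version see \cite{Wa} and \cite[\S2]{RW}.

\begin{theo}\label{bl}
Let $(Z,\Delta)$ and $(Z',\Delta')$ be as above. If $\rho:Z'\to Z$ is an equivariant projective birational morphism with $K_{Z'}+\Delta'=\rho^*(K_Z+\Delta)$, then $\rho_!\,\mathcal E(\Delta')=\mathcal E(\Delta)$.
\end{theo}

The references take $k=0$ and $Z$ projective. The parameter $k$ multiplies $\td(Z)\,\mathcal E(\Delta)$ by $e^{-k(K_Z+\Delta)}$, so the general case follows from the projection formula. For quasi-projective $Z$, one compactifies $\rho$ equivariantly, extends $\Delta$ by taking its closure, and restricts the resulting identity.

\section{Main results}

We first isolate two properties of the KL-Schubert classes which make sense for every formal group law.

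\begin{defi}
A {\em Schubert system} for $F$ is a family $(\Gamma_w)_{w\in W}$ in $\DF$ with the following properties.
\begin{itemize}
\item[(S)] If $X(w)$ is smooth at $v\le w$, then $m_v(\Gamma_w)=\prod_{\chi\in T_vX(w)}\phi(\chi)$.
\item[(R)] If $\gamma_{s_i}\gamma_w=\gamma_{s_iw}$, then $Y_i\Gamma_w=\Gamma_{s_iw}$. If $\gamma_w\gamma_{s_i}=\gamma_{ws_i}$, then $\Gamma_wY_i=\Gamma_{ws_i}$.
\end{itemize}
\end{defi}

By \eqref{loc}, property (S) says that $\Gamma_w$ localizes like the fundamental class at smooth points. Property (R) is the part of the recursion \eqref{klrec} which involves no coefficients.

\begin{defi}\label{maindef}
Let $F$ be elliptic, with $h$ of infinite order. Let $M$ be the canonical model of $X(w)$, and let $\rho:Z\to M$ be an equivariant log resolution. Write $K_Z+\Delta=\rho^*K_M$, and let $\pi:Z\to G/B$ be the induced map. The {\em elliptic Schubert class} of $w$ is
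\[\Gamma_w:=\pi_!\,\mathcal E(\Delta)\ \in E_T^*(G/B)=\DF\,.\]
\end{defi}

By Theorem \ref{bl}, this class depends only on $w$. Put $Y_i(a):=\phi_a(-\alpha_i)+\phi(\alpha_i)\,\delta_{s_i}$, so that $Y_i(1)=Y_i$.

\begin{theo}\label{basis}
In all types, the elliptic Schubert classes have the following properties.
\begin{enumerate}
\item We have $\Gamma_w\in Y_{I_w}+\sum_{v<w}S\,Y_{I_v}$. Hence the classes $\Gamma_w$ form an $S$-basis of $E_T^*(G/B)$.
\item Property {\rm (S)} holds. In particular, $\Gamma_w=[X(w)]$ if $X(w)$ is smooth.
\item The class of every small resolution of $X(w)$ equals $\Gamma_w$.
\item For a parabolic subgroup $P$, the classes $\Gamma_w$ with $w$ maximal in $wW_P$ are the pullbacks of an $S$-basis of $E_T^*(G/P)$.
\item Suppose that there is a weight $\lambda$ with $\langle\lambda,\beta^\vee\rangle=1$ for all positive roots $\beta$ such that $ws_\beta\lessdot w$; this is the case when $X(w)$ is Gorenstein. Then, for every reduced word $(i_1,\ldots,i_l)$ of $w$,
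\[\Gamma_w=Y_{i_1}(a_1)\cdots Y_{i_l}(a_l)\,,\qquad a_j:=\langle\lambda,\ s_{i_l}\cdots s_{i_{j+1}}\alpha_{i_j}^\vee\rangle\,.\]
\end{enumerate}
\end{theo}

The formula in (5) is a specialization of the dynamical parameter in the Bott-Samelson recursion of \cite{RW}.

To state the main theorem, we introduce the power series
\[\kappa(x,y):=\phi(x)\phi(y-x)+\phi(y)\phi(x-y)-\phi(x)\phi(y)\,.\]
By \eqref{loc}, it measures the effect of a blow-up in codimension $2$. For the hyperbolic law it is the constant denoted by $u$ in \cite{LZ}.

\begin{theo}\label{main}
Let $\Phi$ be simply-laced. Let $s_iw>w$, and put $N:=\{z\lessdot w\,:\,s_iz<z\}$. Write each $z\in N$ as $s_{\beta_z}w$ with $\beta_z>0$. Then
\begin{equation}\label{rec}
Y_i\,\Gamma_w=\Gamma_{s_iw}+\sum_{z\in N}\kappa(-\beta_z,-\beta_z-\alpha_i)\,\Gamma_z+\sum_v c_v\,\Gamma_v\,,
\end{equation}
where $c_v\in S$ and $v$ runs over the elements strictly below some element of $N$. Likewise, if $ws_i>w$, then $\Gamma_wY_i-\Gamma_{ws_i}$ is an $S$-combination of classes $\Gamma_v$ such that $v\le z$ for some $z\lessdot w$ with $zs_i<z$.

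In particular, the elliptic Schubert classes form a Schubert system.
\end{theo}

\begin{example}\label{ex}
In type $A_2$, Theorem \ref{basis} (5) and Theorem \ref{main} give
\[\Gamma_{s_1s_2s_1}=Y_1\,Y_2(2)\,Y_1=Y_2\,Y_1(2)\,Y_2=Y_1Y_2Y_1-\kappa(-\alpha_2,-\alpha_1-\alpha_2)\,Y_1\,.\]
The last expression deforms the KL-Schubert class $Y_1Y_2Y_1-uY_1$.

In any simply-laced type, suppose that a reduced word $I_w$ stays reduced when any one letter is deleted. Then $N$ is empty at each step, so $\Gamma_w=Y_{I_w}$.

In type $C_2$, with $\alpha_1$ short, the variety $X(s_1s_2s_1)$ is singular and Gorenstein, and all $a_j$ equal $1$. Thus $\Gamma_{s_1s_2s_1}=Y_1Y_2Y_1$, which differs from the KL-Schubert class in the nodal limit.
\end{example}

Differences of the last kind can always be removed in a canonical way.

\begin{cor}\label{deform}
There are unique constants $n_{v,w}\in\C$, depending on $h$ but not on $q$ or $k$, such that
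\[\mathfrak S_w:=\Gamma_w+\sum_{v<w}n_{v,w}\,\Gamma_v\]
specializes to $\Gamma_w^{KL}$ at $q=k=0$. The classes $\mathfrak S_w$ have properties {\rm (1)--(3)} of Theorem {\rm \ref{basis}}.
\end{cor}

The next result shows that the family of laws in Theorem \ref{main} cannot be enlarged beyond its closure, and that the hypothesis on $\Phi$ cannot be dropped.

\begin{theo}\label{sharp}
Let $F$ be a formal group law over $\C$ which admits a Schubert system.
\begin{enumerate}
\item If the Dynkin diagram contains $A_3$ or $C_3$, then $F$ is a Krichever law.
\item If it contains $C_3$, as in types $C_n$ $(n\ge3)$ and $F_4$, then the cubic curve of $F$ is singular.
\end{enumerate}
\end{theo}

For arbitrary varieties, the analogue of (R) is more restrictive still. Call a birational morphism $g:X'\to X$ of projective varieties {\em IH-small} if $Rg_*IC_{X'}\cong IC_X$, with rational coefficients. We do not assume that $X'$ is smooth.

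\begin{theo}\label{chern}
A rational linear combination of the Chern numbers of smooth $n$-folds extends to a function on all projective $n$-folds which is invariant under IH-small morphisms if and only if it is a linear combination of the numbers $\chi(\Omega^p)$.
\end{theo}

\begin{rems}
(1) We use complex coefficients only for convenience. Let $R\subset\C$ be a ring which contains the coefficients of $F$ and those of the series $\phi_a/\phi$, expanded in powers of $f$. Then Definition \ref{maindef} makes sense in the oriented theory with base ring $R$, and the proof of Theorem \ref{basis} (1) gives a basis over $R$.

(2) For a given $G$, only finitely many numbers $a_j$ occur once the resolutions are fixed. By continuity, Theorems \ref{basis} and \ref{main} therefore also hold at torsion points $h$, apart from finitely many orders.

(3) If a Bott-Samelson resolution factors through a minimal model, then $\Gamma_w$ is a product as in Theorem \ref{basis} (5), with the log discrepancies as the numbers $a_j$. Perrin \cite{Pe} constructs such models for all minuscule Schubert varieties.
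\end{rems}

\section{Proofs}

We begin by noting that the localizations of $\Gamma_w$ can be computed from any minimal model, even a local one.

\begin{lem}\label{local}
Let $U\subset X(w)$ be open and $T$-stable, and let $M'\to U$ be a $T$-equivariant minimal model. Then, for every fixed point $v\in U$, replacing $M$ with $M'$ in Definition {\rm \ref{maindef}} does not change $m_v$.
\end{lem}

\begin{proof}
Over $U$, choose an equivariant log resolution which dominates the given resolutions of $M$ and $M'$. By Section \ref{mmp}, the divisors $K_M$ and $K_{M'}$ have the same pullback to it. Now apply Theorem \ref{bl} twice.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{basis}}]
We may choose $Z\to X(w)$ to be an isomorphism over the smooth locus, so that $\Delta$ lies over the singular locus. Then (2) follows from \eqref{loc}. In particular $m_w(\Gamma_w)=m_w(Y_{I_w})$. As $m_v(\Gamma_w)=0$ for $v\not\le w$, triangularity gives (1). Part (3) follows from Lemma \ref{local}, since a small resolution is a smooth equivariant minimal model.

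In (4), the variety $X(w)$ is the preimage of a Schubert variety $X_P\subset G/P$. The map $G/B\to G/P$ is smooth. So the canonical model of $X_P$, a log resolution of it, and the divisor $\Delta$ pull back to the same data for $X(w)$. By base change, $\Gamma_w$ is the pullback of the class defined in the same way from $X_P$. These classes form a basis by the argument used for (1).

For (5), let $X=X(w)$, let $\pi:Z\to X$ be the Bott-Samelson resolution, and let $D_j\subset Z$ be the divisor obtained by omitting the $j$th letter. Let $\partial X$ be the sum of the Schubert divisors of $X$. We use two standard facts.
\begin{itemize}
\item The divisor $K_X+\partial X$ is Cartier, and its pullback is $K_Z+\sum D_j$ \cite[Prop.~2.2.2]{BK}.
\item The line bundle associated with $\lambda$ has a $B$-semi-invariant rational section on $X$ whose pullback has divisor $\sum a_jD_j$ \cite{De}.
\end{itemize}
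By the hypothesis on $\lambda$, the divisor of this section on $X$ is $\partial X$. Thus $\partial X$ and $K_X$ are Cartier, and $K_Z=\pi^*K_X+\sum(a_j-1)D_j$. Each $D_j$ maps into $\partial X$, so $a_j\ge1$. Hence $X$ is its own canonical model.

We now apply \eqref{loc}. The fixed points of $Z$ correspond to sequences $\epsilon\in\{0,1\}^l$, and the $j$th tangent weight at $\epsilon$ is $\chi_j=-s_{i_1}^{\epsilon_1}\cdots s_{i_j}^{\epsilon_j}\alpha_{i_j}$. The class of $D_j$ restricts to $\chi_j$ if $\epsilon_j=0$, and to zero otherwise. So $\epsilon$ contributes $\prod_{\epsilon_j=0}\phi_{a_j}(\chi_j)\prod_{\epsilon_j=1}\phi(\chi_j)$. This is the corresponding term of the stated product.
\end{proof}

The proof of Theorem \ref{main} rests on two geometric lemmas. The first bounds the singularities of the canonical model.

\begin{lem}\label{mld}
Let $\Phi$ be simply-laced. Then Schubert varieties are smooth in codimension $2$. Moreover, if $M$ is the canonical model of $X(w)$, then $A_M(D)\ge2$ for every divisor $D$ which is exceptional over $X(w)$. In particular, $M\to X(w)$ contracts no divisor.
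\end{lem}

\begin{proof}
By the degree bound, $P_{v,w}=1$ whenever $v\le w$ and $\ell(w)-\ell(v)\le2$. So $X(w)$ is rationally smooth in codimension $2$. In simply-laced types, rationally smooth points are smooth by Peterson's theorem \cite{CK}. This proves the first assertion.

Next we claim that $A_M(D)\ge 2$ as soon as there is a proper birational morphism $Z'\to X(w)$ such that the center of $D$ on $Z'$ has codimension at least $2$ and meets the smooth locus of $Z'$. Let $U\subset X(w)$ be an affine open set meeting the center of $D$. As $K_M$ is relatively ample, for some $m>0$ there is a section $\eta$ of $\mathcal O_M(mK_M)$ over $U$ which generates this sheaf at the generic point of the center of $D$. Regard $\eta$ as a rational $m$-canonical form. Since $M$ is canonical, $\eta$ has no pole along any divisor over $U$. It is therefore regular on the smooth locus of $Z'$ over $U$. This gives
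\[m\,(A_M(D)-1)=\ord_D\eta\ \ge\ m\,(A_{Z'}(D)-1)\ \ge\ m\,,\]
as claimed.

It remains to find $Z'$. Let $Z$ be the Bott-Samelson resolution for a reduced word $(i_1,\ldots,i_l)$. If $D$ is exceptional over $Z$, we take $Z'=Z$. Otherwise $D=D_j$ for some $j$, and deleting the $j$th letter gives a non-reduced word. Let $b>j$ be minimal such that $(i_1,\ldots,\widehat{i_j},\ldots,i_b)$ is not reduced, and put
\[w':=s_{i_1}\cdots s_{i_b}\,,\qquad v':=s_{i_1}\cdots\widehat{s_{i_j}}\cdots s_{i_{b-1}}\,.\]
The $j$th divisor of $Z_{(i_1,\ldots,i_b)}$ maps onto $X(v')$, which has codimension $2$ in $X(w')$. The variety $Z$ is a tower of $\PP^1$-bundles over $Z_{(i_1,\ldots,i_b)}$, pulled back from $G/B$. Let $Z'$ be the same tower over $X(w')$. We have birational morphisms $Z\to Z'\to X(w)$, and the center of $D$ on $Z'$ is the preimage of $X(v')$. It has codimension $2$, and it meets the smooth locus by the first assertion.
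\end{proof}

The second lemma rules out certain flips. It is related to the classical fact that Gorenstein terminal threefolds have no flipping contractions.

\begin{lem}\label{pencil}
Let $g:M\to U$ be a projective birational morphism of normal quasi-projective varieties which contracts no divisor, and let $p:M\to\PP^1$ be a morphism. Suppose that $K_M$ is $\Q$-Cartier and nef over $U\times\PP^1$, and that $A_M(D)\ge2$ for all divisors $D$ exceptional over $M$. Then $K_M$ is nef over $U$.
\end{lem}

\begin{proof}
Suppose not. Then there is a contraction $c:M\to M_0$ of a $K_M$-negative extremal ray over $U$ \cite[Thm.~3.25]{KM}. It contracts no divisor. Let $M^+\to M_0$ be its flip, which exists by \cite{BCHM}. The map $M^+\to M_0$ is not an isomorphism, because $K_{M_0}$ is not $\Q$-Cartier. Let $\Sigma\subset M_0$ be the image of the exceptional locus of $c$.

A curve contracted by $c$ is $K_M$-negative, so it is not contracted by $p$. Hence the disjoint divisors $H_0:=p^*(0)$ and $H_\infty:=p^*(\infty)$ are positive on the ray. There is thus a rational number $r>0$ such that $H_0+rK_M$ and $H_\infty+rK_M$ are numerically trivial over $M_0$. By the contraction theorem, they are $\Q$-linearly equivalent to pullbacks from $M_0$.

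It follows that the strict transforms $H_0^+$ and $H_\infty^+$ on $M^+$ are $\Q$-Cartier, and numerically equivalent to $-rK_{M^+}$ over $M_0$. They are negative on every curve contracted by $M^+\to M_0$, so they both contain it. Thus $H_0^+\cap H_\infty^+$ is nonempty. The two divisors have no common component, so by Krull's theorem any component $C$ of their intersection has codimension exactly $2$. Moreover $C$ lies over $\Sigma$, because $H_0\cap H_\infty=\emptyset$.

Log discrepancies do not decrease under a flip, and they increase strictly for divisors centered over $\Sigma$ \cite[Lemma~3.38]{KM}. In particular $M^+$ is terminal, so it is smooth at the generic point of $C$ \cite[Cor.~5.18]{KM}. Blowing up $C$ gives a divisor $D$ with $A_{M^+}(D)=2$. This divisor is exceptional over $M$ and satisfies $A_M(D)<2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
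Consider the birational morphism $P_i\times^BX(w)\to X(s_iw)$. It is an isomorphism over the open cell. The complement of that cell consists of the divisors $X(w)$ and $P_i\times^BX(z)$ with $z\lessdot w$. Those which are contracted are the $P_i\times^BX(z)$ with $z\in N$, and their images are the varieties $X(z)$. So no divisor is contracted over
\[U:=X(s_iw)\setminus\bigcup_{z\in N}X(z)\,.\]

Let $M$ be the canonical model of $X(w)$, and let $M':=P_i\times^BM$. The projection $p:M'\to P_i/B=\PP^1$ is a locally trivial fibration with fiber $M$. By Lemma \ref{mld}, the map $M'\to X(s_iw)$ contracts no divisor over $U$.

Let $Z\to M$ be a $B$-equivariant log resolution. Then $P_i\times^BZ$ is a log resolution of $M'$ with the same log discrepancies. By Lemma \ref{mld}, those of its exceptional divisors are at least $2$. Hence the same bound holds for all divisors exceptional over $M'$. Finally, a curve contracted by $M'\to X(s_iw)\times\PP^1$ lies in a fiber of $p$, and there it is contracted by $M\to X(w)$. So $K_{M'}$ is positive on it. Lemma \ref{pencil} now shows that $M'$ restricts to a minimal model of $U$.

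We compute the class defined by $M'$ by localization on $P_i\times^BZ$. The fixed locus lies in the fibers over the two fixed points of $\PP^1$. The first fiber is $Z$, with normal weight $-\alpha_i$. The second is its translate by $s_i$, with normal weight $\alpha_i$. Comparing with \eqref{mult}, we see that the class is $Y_i\Gamma_w$. By Lemma \ref{local},
\[m_v(Y_i\Gamma_w)=m_v(\Gamma_{s_iw})\qquad\text{for all }v\in U\,.\]
Both sides vanish for $v\not\le s_iw$. By triangularity, $Y_i\Gamma_w-\Gamma_{s_iw}$ is an $S$-combination of classes $\Gamma_v$ with $v\le z$ for some $z\in N$.

We now find the coefficient of $\Gamma_z$ for $z\in N$. By Lemma \ref{mld}, the variety $X(s_iw)$ is smooth at $z$, and $X(w)$ is smooth at $z$ and at $s_iz$. Thus $X(w)$ and its translate $s_iX(w)$ are divisors in $X(s_iw)$ which contain $X(z)$ and are smooth at $z$. Let $\chi=-\beta_z$ and $\chi'$ be the respective normal weights of $X(z)$ in these divisors at $z$. They are among the two normal weights $\nu_1,\nu_2$ of $X(z)$ in $X(s_iw)$. By (S) and \eqref{mult}, the coefficient of $\Gamma_z$ is
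\begin{equation}\label{coef}
\phi(-\alpha_i)\phi(\chi)+\phi(\alpha_i)\phi(\chi')-\phi(\nu_1)\phi(\nu_2)\,.
\end{equation}
The same calculation applies to ordinary cohomology, where $\phi(x)=1/x$ and $Y_i[X(w)]=[X(s_iw)]$. There \eqref{coef} vanishes, that is,
\[\frac{\chi-\chi'}{\alpha_i\,\chi\,\chi'}=\frac1{\nu_1\nu_2}\,.\]
Hence $\{\chi,\chi'\}=\{\nu_1,\nu_2\}$ and $\chi'=\chi-\alpha_i$. So \eqref{coef} equals $\kappa(\chi,\chi-\alpha_i)$, which proves \eqref{rec}.

For multiplication on the right, we use $M':=M\times_{G/P_i}G/B\to X(ws_i)$. This variety is a $\PP^1$-bundle over $M$, and its class is $\Gamma_wY_i$ by \eqref{mult}. The images of the contracted divisors are the $X(z)$ with $z\lessdot w$ and $zs_i<z$. Relative nefness can be checked locally over $G/P_i$, and a local trivialization of $G/B\to G/P_i$ provides the morphism $p$. The rest of the argument is unchanged.

If $\gamma_{s_i}\gamma_w=\gamma_{s_iw}$, then $s_iw>w$, and $N$ is empty by \eqref{klrec}. The same holds on the right. This proves (R), while (S) is Theorem \ref{basis} (2).
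\end{proof}

\begin{proof}[Proof of Corollary {\rm \ref{deform}}]
As $h$ has infinite order, $t$ is not a root of unity. So the formula for $\Gamma_w$ is holomorphic in $(q,k)$ near $(0,0)$. Let $\Gamma_w^0$ be its value there, and work with the law \eqref{nodal}.

Let $Z\to G/B$ be a $B$-equivariant map from a smooth projective variety, with fibers $Z_v$, and put $y:=-t^{-2}$. We claim that its class is
\begin{equation}\label{hecke}
[Z]=(1+y)^{-\dim Z}\sum_v\chi_y(Z_v)\,T_v\,.
\end{equation}
By \eqref{nodal}, the element $(1+y)^{\dim Z}[Z]$ is the localized equivariant motivic Chern class of $Z\to G/B$. This class is additive and multiplicative \cite{AMSS}. Inclusion-exclusion on a Bott-Samelson variety shows that it equals $T_v$ for the cell $BvB/B$. Over this cell, $Z$ is $T$-equivariantly a product with $Z_v$. Since a torus acts trivially on cohomology, the equivariant $\chi_y$-genus of $Z_v$ is a constant. This proves \eqref{hecke}.

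Now choose the resolution in Definition \ref{maindef} to be $B$-equivariant, and an isomorphism over the smooth locus. By \eqref{nodal}, each $\phi_a/\phi$ has the form $1+cf$ with $c\in\C$. So $\Gamma_w^0$ is $[Z]$ plus a $\C$-combination of classes of intersections of the divisors $D_j$, and these lie over the singular locus. At a smooth point $v$, the fiber $Z_v$ is a point and $P_{v,w}=1$. By \eqref{hecke}, the difference $\Gamma_w^{KL}-\Gamma_w^0$ is thus a $\C$-combination of the $T_v$ with $v$ singular in $X(w)$.

These $v$ form a lower order ideal. By triangularity, the difference is uniquely of the form $\sum n_{v,w}\Gamma_v^0$, with $n_{v,w}\in\C$ and with the sum over the same $v$. This gives the existence and uniqueness of $\mathfrak S_w$, as well as properties (1) and (2).

If $Z$ is a small resolution of $X(w)$, then $H^*(Z_v)$ is the stalk of intersection cohomology at $v$, which is pure of Tate type. So $\chi_y(Z_v)=P_{v,w}(t^{-2})$. Then \eqref{hecke} and Theorem \ref{basis} (3) give $\Gamma_w^0=[Z]=\Gamma_w^{KL}$. Hence $\mathfrak S_w=\Gamma_w$, and (3) follows.
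\end{proof}

We turn to Theorem \ref{sharp}. The functional equation below is classical, see \cite{Bu}; we include a proof for formal series.

\begin{lem}\label{feq}
Suppose that, for some even Laurent series $g$,
\begin{equation}\label{cal}
\phi(x)\phi'(y)-\phi'(x)\phi(y)=\phi(x+y)\bigl(g(y)-g(x)\bigr)\,.
\end{equation}
Then $F$ is a Krichever law.
\end{lem}

\begin{proof}
Letting $y\to-x$ shows that $g(x)-\phi(x)\phi(-x)$ has zero derivative. So we may take $g(x)=\phi(x)\phi(-x)$. With this choice, \eqref{cal} is the addition formula for the functions \eqref{phia}. It therefore holds for all Krichever laws, by Zariski density. It suffices to show that \eqref{cal} determines $b_n$ from $b_1,\ldots,b_{n-1}$ when $n\ge5$.

Subtract the left side of \eqref{cal} from the right side, and take the homogeneous part of degree $n-3$. It involves only $b_1,\ldots,b_n$, and the coefficient of $b_n$ in it is
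\[(x+y)^{n-1}\Bigl(\frac1{x^2}-\frac1{y^2}\Bigr)+(1+(-1)^n)\frac{x^{n-2}-y^{n-2}}{x+y}+\frac{x^{n-1}}{y^2}-\frac{y^{n-1}}{x^2}+(n-1)\Bigl(\frac{x^{n-2}}y-\frac{y^{n-2}}x\Bigr)\,.\]
In this Laurent polynomial, $x^{n-3}$ has coefficient $2+(-1)^n-\binom{n-1}2$, which is nonzero for $n\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{sharp}}]
Let $(\Gamma_w)$ be a Schubert system for $F$. We only use elements of the parabolic subgroup of type $A_3$ or $C_3$, so we may compute in its flag variety. We write flags as $V_1\subset V_2\subset V_3$, and the base flag as $\C^1\subset\C^2\subset\C^3$.

Suppose that $X(w')$ is rationally smooth and that $X(w')\times_{G/P_i}G/B\to X(w)$ is birational, with positive-dimensional fibers only over a locus of codimension $3$. The fibers have dimension at most $1$, so this map is IH-small and $\gamma_{w'}\gamma_{s_i}=\gamma_w$. All the identities in the Hecke algebra below arise in this way.

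\smallskip
{\em Type $A_3$.} Consider the Schubert varieties
\[X(w)=\{V_2\cap\C^2\ne0\}\,,\qquad X(w_1)=\{V_1\subset\C^2\}\,,\qquad X(w_2)=\{\C^2\subset V_3\}\,.\]
The last two are smooth. We have $\gamma_{w_1}\gamma_{s_1}=\gamma_w=\gamma_{w_2}\gamma_{s_3}$, the locus of codimension $3$ being $\{V_2=\C^2\}$. So (R) gives $\Gamma_{w_1}Y_1=\Gamma_{w_2}Y_3$.

Put $(x,\varepsilon,y):=(-\alpha_1,-\alpha_2,-\alpha_3)$. We compute the coefficient of $\delta_{\rm id}$ on both sides from (S) and \eqref{mult}, and cancel the factor $\phi(x)\phi(y)$. This yields
\[\phi(x)\phi(\varepsilon)\phi(\varepsilon+y)+\phi(-x)\phi(\varepsilon+x)\phi(\varepsilon+x+y)=\phi(y)\phi(\varepsilon)\phi(\varepsilon+x)+\phi(-y)\phi(\varepsilon+y)\phi(\varepsilon+x+y)\,.\]
The constant term in $\varepsilon$ is \eqref{cal} with $g(x)=\phi(x)\phi(-x)$. So Lemma \ref{feq} applies.

\smallskip
{\em Type $C_3$.} The flags are now isotropic in the symplectic space $\C^6$. We choose coordinates such that $-\alpha_1=x_1-x_2$, $-\alpha_2=x_2-x_3$ and $-\alpha_3=2x_3$. Consider
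\[X(w)=\{V_2\cap\C^3\ne0\}\,,\qquad X(w_1)=\{V_1\subset\C^3\}\,,\qquad X(w_2)=\{\dim V_3\cap\C^3\ge2\}\,.\]
Their dimensions are $7$, $6$ and $6$. The variety $X(w_1)$ is smooth. The variety $X(w_2)$ is smooth where $V_3\ne\C^3$. Along $\{V_3=\C^3\}$ its transversal singularity is the cone $\C^3/\pm1$ of symmetric $3\times3$ matrices of rank at most $1$, so it is rationally smooth.

If $V_2\cap\C^3$ is a line, then the condition defining $X(w_1)$ forces $V_1=V_2\cap\C^3$. Similarly, the condition defining $X(w_2)$ forces $V_3=V_2+(V_2^\perp\cap\C^3)$. The remaining locus $\{V_2\subset\C^3\}$ has codimension $3$ in $X(w)$. Hence $\gamma_{w_1}\gamma_{s_1}=\gamma_w=\gamma_{w_2}\gamma_{s_3}$.

Taking inverses exchanges the roles of the two flags. Thus $w_2^{-1}=w_2$, and $X(w_1^{-1})=\{\C^1\subset V_3\}$ is smooth. By (R),
\begin{equation}\label{two}
\Gamma_{w_2}Y_3=\Gamma_{w_1}Y_1\,,\qquad Y_3\Gamma_{w_2}=Y_1\Gamma_{w_1^{-1}}\,.
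\end{equation}

Let $\Pi:=\phi(x_1-x_2)\phi(x_1-x_3)\phi(x_2-x_3)$. For $v$ in $S_3=\langle s_1,s_2\rangle$, property (S) gives
\begin{align*}
m_v(\Gamma_{w_1})&=v\bigl(\Pi\cdot\phi(2x_2)\phi(x_2+x_3)\phi(2x_3)\bigr)\,,\\
m_{vs_3}(\Gamma_{w_2})&=v\bigl(\Pi\cdot\phi(x_1+x_3)\phi(x_2+x_3)\phi(-2x_3)\bigr)\,,\\
m_v(\Gamma_{w_1^{-1}})&=v(\Pi)\cdot\phi(2x_2)\phi(x_2+x_3)\phi(2x_3)\,,\\
m_{s_3v}(\Gamma_{w_2})&=s_3v(\Pi)\cdot\phi(x_1-x_3)\phi(x_2-x_3)\phi(-2x_3)\,.
\end{align*}
Define $\Psi:=\Psi_1+\Psi_2-\Psi_3$, where
\begin{align*}
\Psi_1&:=\phi(x_1-x_2)\,\phi(2x_2)\,\phi(x_2+x_3)\,,\\
\Psi_2&:=\phi(x_2-x_1)\,\phi(2x_1)\,\phi(x_1+x_3)\,,\\
\Psi_3&:=\phi(-2x_3)\,\phi(x_1+x_3)\,\phi(x_2+x_3)\,.
\end{align*}
Using \eqref{mult}, we solve each relation in \eqref{two} for the unknown coefficient $m_v(\Gamma_{w_2})$. The first gives $v(\Pi)\,v(\Psi)$, and the second gives $v(\Pi)\,\Psi$. Hence $\Psi$ is symmetric, and in particular $\Psi=s_2\Psi$.

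Put $x_2=x$ and $x_3=y$ in this identity, and take the constant term in $x_1$. The result is \eqref{cal} with
\[g(x)=\phi(-x)\phi(2x)+\phi(x)\phi(-2x)\,.\]
By Lemma \ref{feq}, this completes the proof of (1).

For (2), suppose that the cubic is nonsingular. After rescaling, $\phi$ is given by \eqref{phia}. Translation by a period $\omega\in L$ multiplies $\phi$ by a nonzero constant $c$. No elliptic function has a single simple pole, so we can choose $\omega$ with $c\ne1$. The translation $x_3\mapsto x_3+\omega$ multiplies each of $\Psi_1$, $\Psi_2$, $s_2\Psi_2$ and $s_2\Psi_3$ by $c$. It fixes $\Psi_3$, and multiplies $s_2\Psi_1$ by $c^2$. Since $c\notin\{1,c^2\}$, the identity $\Psi=s_2\Psi$ forces $\Psi_3+s_2\Psi_1=0$. But $\Psi_3$ has a pole along $x_1+x_3=0$, whereas $s_2\Psi_1$ does not. This contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{chern}}]
The Hodge numbers of intersection cohomology \cite{Sa} are invariant under IH-small morphisms. They provide the required extension of the numbers $\chi(\Omega^p)$.

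For the converse, let $V$ and $V'$ be smooth projective toric threefolds whose fans have the same rays. They are connected by a chain of toric flips between simplicial projective toric varieties \cite[\S15.3]{CLS}. Each flip consists of two morphisms which contract finitely many curves and have rationally smooth source. Such morphisms are IH-small. They remain so after we form the bundles associated with a principal torus bundle over a smooth projective base.

Let $I\subset MU_*\otimes\Q$ be spanned by the differences of the resulting $V$-bundles and $V'$-bundles. This is an ideal, and every Chern number with an invariant extension vanishes on it. Let $\sigma_n$ be the characteristic number given by the $n$th power sum of the Chern roots. We will show that, for each $n\ge3$, the ideal $I$ contains an element of dimension $n$ with $\sigma_n\ne0$.

This suffices. Such elements, together with $\PP^1$ and $\PP^2$, generate the ring $MU_*\otimes\Q$. So the quotient by $I$ is spanned in dimension $n$ by the products $(\PP^1)^i\times(\PP^2)^j$ with $i+2j=n$. Their $\chi_y$-genera $(1-y)^i(1-y+y^2)^j$ are linearly independent. As $\chi_y$ vanishes on $I$, every Chern number vanishing on $I$ factors through $\chi_y$.

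To construct the elements, let $e_1,e_2,e_3$ be a basis of $\Z^3$, and put $e_4:=e_2+e_3-e_1$ and $e_0:=-e_2-e_3$. We denote a cone by the indices of its generators. Consider the two fans which share the maximal cones $012$, $013$, $024$, $034$, and whose other maximal cones are $124$, $134$ and $123$, $234$, respectively. They define $\PP^2$-bundles $X$ and $X'$ over $\PP^1$. Subdivide each fan first at $e_1+e_3$ and then at $e_1+e_2$. This gives smooth projective threefolds $V$ and $V'$, again with the same rays. Geometrically, we blow up two curves which are disjoint in $X$ and meet in $X'$.

We compute the equivariant number $\sigma_n$ by localization, as a polynomial in $x_1e_1+x_2e_2+x_3e_3$. Suppose that an invariant curve has tangent weight $c$ and normal weights $a,b$ at a fixed point. Blowing up the curve changes the contribution of this point by $\kappa_n(a,b)/c$, where
\[\kappa_n(a,b):=\frac{a^n+(b-a)^n}{a(b-a)}+\frac{b^n+(a-b)^n}{b(a-b)}-\frac{a^n+b^n}{ab}\,.\]
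This is a polynomial, and modulo $b^2$ it equals
\[-\bigl(n+(-1)^n\bigr)a^{n-2}+\Bigl(\tbinom{n-1}2+(-1)^n(n-1)-1\Bigr)a^{n-3}b\,.\]
The cones containing $e_0$ contribute equally on both sides. So the equivariant number $\sigma_n$ of $(V-V')-(X-X')$ is
\[\frac{\kappa_n(x_1+x_2,\,x_3-x_2)-\kappa_n(x_1,x_3)}{x_2}+\frac{\kappa_n(x_1+x_3,\,x_2-x_3)-\kappa_n(x_1-x_3,\,x_2)}{x_3}\,.\]
Its value at $e_1$ is
\[(3\partial_a-2\partial_b)\,\kappa_n(1,0)=\begin{cases}-4(n-2)(n+1)&\text{if $n$ is even,}\\ 2n-4(n-1)(n-2)&\text{if $n$ is odd.}\end{cases}\]
This is nonzero for all $n\ge3$. Now form the four bundles over $\PP^{n-3}$ associated with the line bundle $\mathcal O(1)$ and the cocharacter $e_1$. Up to sign, the value above is the number $\sigma_n$ of the corresponding element of $I$.
\end{proof}

\begin{rem}
The two small maps used in type $C_3$ form Francia's flip, transversally to the singular locus. Lemma \ref{pencil} does not exclude it, because $\C^3/\pm1$ has a divisor of log discrepancy $3/2$.

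Several questions remain open. Lemma \ref{mld} also fails in type $B_n$, and we do not know whether a nonsingular curve admits a Schubert system in that type. Nor do we know this at the torsion points where our classes have poles, such as those of order $2$, which give Ochanine's genus. We do not claim that the classes $\mathfrak S_w$ of Corollary \ref{deform} satisfy (R). Finally, we have no combinatorial rule for the lower coefficients $c_v$ in \eqref{rec}. Such a rule would compute all simply-laced elliptic Schubert classes without reference to a minimal model.
\end{rem}

\end{document}
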